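\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\newcommand{\OO}{\tilde{O}}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}

\title{All-Targets Change-Making by Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{all-targets change-making} problem is to find, for each amount
$j=0,\ldots,t$, how few coins suffice to pay $j$ exactly, when the coins have
given integer values and each value is in unlimited supply. Chan and He (ESA'20)
solved it in $\OO(t^{4/3})$ time, and also in $O(u^2\log u+t)$ time, where $u$ is
the largest value.

We derive both theorems from one short pigeonhole lemma: if the integers are cut
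into blocks of length $m$, then all but fewer than $m$ coins of some optimal
solution have the smallest or the largest value available in their block.
\begin{itemize}
\item We obtain a deterministic $O(t^{4/3}\log t)$-time algorithm that consists
of $O(t^{1/3})$ Boolean convolutions and one pass of the textbook dynamic
program. It uses neither $(\min,+)$-convolution nor witness finding.
\item We obtain the $O(u^2\log u+t)$ bound without the Erd\H{o}s--Graham theorem
on the Frobenius problem. A variant of the lemma improves it to $O(u^2+t)$.
\end{itemize}
\end{abstract}

\section{Introduction}

In \emph{change-making}, we must pay an amount $t$ with as few coins as possible,
drawing on an unlimited supply of $n$ given integer values. The classical dynamic
program~\cite{Wright} takes $O(nt)$ time and answers every amount from $0$ to $t$
along the way. For one target, FFT brings the time down to
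$\OO(t)$~\cite{CH-SOSA}.\footnote{Factors polylogarithmic in the parameters are
suppressed by $\OO$.} This paper is about the version in which all the answers
are required.

\paragraph{All-targets change-making.}
Bringmann and Kociumaka (see~\cite{LPV}) reached $\OO(t^{3/2})$ time by treating
large coins with FFT and small coins with dynamic programming. The main theorem
of Chan and He~\cite[Theorem~3.1]{CH} lowers this to $\OO(t^{4/3})$. Their proof
groups the small coins by powers of two and inserts each group, one stretch of
the table at a time, by a special kind of $(\min,+)$-convolution. That operation
needs an algorithm of its own, which combines bucketing by rank, FFT, and
brute-force search.

Deng, Mao, and Zhong~\cite{DMZ} later achieved $\OO(t)$ time, which gives a second
proof of the theorem. They show, following Klein~\cite{Klein}, that
lexicographically first optimal solutions have logarithmic support. They compute
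the short ones by minimum-witness convolution and propagate these to the other
targets. The minimum witnesses are found under a specially chosen order of the
coins, whose deterministic construction requires multiple-witness finding and
hitting sets.

We show that the theorem needs none of these tools. The algorithm of Bringmann
and Kociumaka already runs in $\OO(t^{4/3})$ time if its dynamic program keeps
only two coin values from each block of about $t^{1/3}$ consecutive integers, and
leaves the others to the FFT phase. The whole proof is Lemma~\ref{lem:round} and
Section~\ref{sec:t}, and the only outside fact it uses is fast convolution. Our
aim is simplicity: the bound in~\cite{DMZ} remains the faster one.

\paragraph{In terms of $u$.}
Chan and He also gave an $O(u^2\log u+t)$-time dynamic program, where $u$ is the
largest coin value~\cite[Theorem~4.5]{CH}. Its correctness rests on an upper
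bound of Erd\H{o}s and Graham~\cite{EG} for the Frobenius number. In
Section~\ref{sec:u}, the same running time follows directly from our lemma. We
then remove the logarithmic factor; we have not seen the resulting $O(u^2+t)$
bound before.

\paragraph{Related ideas.}
The ingredients of the lemma are familiar. Keeping partial sums in a short
interval until one repeats is the one-dimensional Steinitz argument, used for
integer programming by Eisenbrand and Weismantel~\cite{EW} and for knapsack
in~\cite{PRW,Vaughn}. Moving all but a few summands to extreme points is a
standard step in the study of iterated sumsets (e.g.,~\cite{GSW}). Goemans and
Rothvoss~\cite{GR} do this within each cell of a covering, with a convex
potential like the one in our Lemma~\ref{lem:gap}. Retaining the least and
greatest number in each subinterval appears in the subset sum approximation
scheme of Kellerer et al.~\cite{KMPS}. What we add is the observation that for
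change-making such rounding can be made \emph{exact}, with a single error budget
shared by all blocks, and that this suffices for both theorems.

\section{Preliminaries}

\begin{problem}\textsc{(All-Targets Change-Making)}
The input is a set $V$ of $n$ positive integers and a positive integer $t$.
A \emph{solution} for $j$ is a multiset of elements of $V$, called \emph{coins},
with sum $j$. Output $D[0],\ldots,D[t]$, where $D[j]$ is the least number of
coins in a solution for $j$.
\end{problem}

The minimum of an empty set is $\infty$. A solution for $j$ is \emph{optimal} if
it has $D[j]$ coins, and coins are always counted with multiplicity. Values above
$t$ are useless, so we assume that $u=\max V\le t$.

\paragraph{Boolean convolution.}
Given $X,Y\subseteq\{0,\ldots,t\}$ as Boolean arrays, one FFT-based convolution
computes $X+Y=\{x+y: x\in X,\ y\in Y\}$ deterministically in $O(t\log t)$ time.

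\paragraph{Rounding.}
For an integer $m\ge1$, cut the positive integers into \emph{blocks}
$\{1,\ldots,m\}$, $\{m+1,\ldots,2m\}$, and so on. Call a value in $V$
\emph{$m$-extreme} if it is the smallest or the largest element of $V$ in its
block, and \emph{$m$-inner} otherwise. One scan of $\{1,\ldots,u\}$ lists the
$m$-extreme values.

\begin{lemma}[Rounding Lemma]\label{lem:round}
If $D[j]<\infty$, then some optimal solution for $j$ has fewer than $m$ coins
that are $m$-inner.
\end{lemma}

\begin{proof}
Take an optimal solution with the fewest inner coins, and suppose that it
contains $m$ inner coins $x_1,\ldots,x_m$. Let $a_i<x_i<b_i$ be the two extreme
values in the block of $x_i$. For $i=1,\ldots,m$ in turn, choose
$y_i\in\{a_i,b_i\}$ so that the running error
\[
e_i=(y_1-x_1)+\cdots+(y_i-x_i),\qquad e_0=0,
\]
stays in $\{0,\ldots,m-1\}$. This is possible because the two candidates for
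$e_i$ lie on opposite sides of $e_{i-1}$ and differ by $b_i-a_i<m$, so they
cannot both leave this range.

Two of the $m+1$ errors coincide, say $e_p=e_q$ with $p<q$. Replacing
$x_{p+1},\ldots,x_q$ by $y_{p+1},\ldots,y_q$ preserves the sum and the number of
coins, and leaves fewer inner coins. This contradicts the choice of the solution.
\end{proof}

\section{$\OO(t^{4/3})$ Algorithm}\label{sec:t}

\paragraph{Previous algorithm.}
Fix an integer $m\ge1$. Call a value \emph{heavy} if it exceeds $t/m$, and
\emph{light} otherwise. A solution for $j\le t$ has fewer than $m$ heavy coins.
Bringmann and Kociumaka therefore handle the heavy coins with $m$ convolutions,
and then run the dynamic program over the light values, of which there are at
most $t/m$. The cost is $O(mt\log t+t^2/m)$. Chan and He replace the second phase
by $(\min,+)$-convolutions. We keep that phase and give it fewer values.

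\paragraph{New algorithm.}
Let $B$ be the set of values that are both light and $m$-extreme. The light
values lie in the first $\ceil{t/m^2}$ blocks, so $|B|\le2\ceil{t/m^2}$. Every
coin outside $B$ is heavy or $m$-inner. By Lemma~\ref{lem:round},
\begin{equation}\label{eq:few}
\begin{gathered}
\text{every $j\le t$ with $D[j]<\infty$ has an optimal solution}\\
\text{with fewer than $2m$ coins outside $B$.}
\end{gathered}
\end{equation}
We find these few coins by convolution, and the rest by dynamic programming:

\medskip
\begin{algorithmic}[1]
\State $R_0=\{0\}$.
\For{$k=1,\ldots,2m$}
  \State $R_k=(R_{k-1}+V)\cap\{0,\ldots,t\}$.
\EndFor
\For{$j=0,\ldots,t$}
  \State $A[j]=\min\bigl(\{k\le 2m: j\in R_k\}\,\cup\,
         \{A[j-v]+1: v\in B,\ v\le j\}\bigr)$.
\EndFor
\end{algorithmic}
\medskip

We claim that $A=D$. The set $R_k$ consists of the amounts up to $t$ that can be
paid with exactly $k$ coins. By induction on $j$, each finite $A[j]$ is thus the
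size of some solution for $j$, and so $A[j]\ge D[j]$. Conversely, suppose that
$D[j]<\infty$, and take the solution in~\eqref{eq:few}. Say that it has $k<2m$
coins outside $B$, with sum $j_0$. Then $j_0\in R_k$, so $A[j_0]\le k$. Now add
its remaining $D[j]-k$ coins one at a time. They belong to $B$, so by line~5 each
increases the table entry by at most one. Hence $A[j]\le D[j]$.

Line~3 is one convolution, and line~5 takes $O(m+|B|)$ time. In total we spend
\[
O\!\left(mt\log t+\frac{t^2}{m^2}\right)
\]
time, and $m=\ceil{t^{1/3}}$ gives Chan and He's theorem:

\begin{theorem}\label{thm:t}
There is a deterministic algorithm for all-targets change-making with running
time $O(t^{4/3}\log t)$.
\end{theorem}

\paragraph{Remark.}
Taking $m=\ceil{(t/\log t)^{1/3}}$ gives the slightly better bound
$O(t^{4/3}\log^{2/3}t)$.

\section{$O(u^2+t)$ Algorithm}\label{sec:u}

Like Chan and He, we speed up the textbook recurrence by trying fewer values as
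the target grows. For $j\ge1$, we have
\begin{equation}\label{eq:dp}
D[j]=1+\min\{D[j-v]: v\in W_j,\ v\le j\}
\end{equation}
whenever $W_j\subseteq V$ contains a coin of some optimal solution for $j$.
(If $D[j]=\infty$, then \eqref{eq:dp} holds for every $W_j\subseteq V$.)

\paragraph{Warm-up.}
A solution for $j$ has at least $m=\ceil{j/u}$ coins. By Lemma~\ref{lem:round},
we may therefore take $W_j$ to be the set of $m$-extreme values, of which there
are at most $2\ceil{u/m}$. Each $m<u$ serves at most $u$ targets, and its list is
built in $O(u)$ time. For all $m\ge u$, the list is $\{\min V,u\}$. Evaluating
\eqref{eq:dp} for $j=1,\ldots,t$ thus costs
\[
O\Bigl(t+\sum_{m<u}u\ceil{u/m}\Bigr)=O(u^2\log u+t).
\]
This already proves Chan and He's second theorem.

\paragraph{New algorithm.}
To save the logarithm, we round each coin to a neighboring value instead of an
extreme one. Write the values as $v_1<\cdots<v_n$. Define the \emph{gap} of $v_i$
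to be $g(v_i)=v_{i+1}-v_{i-1}$ for $1<i<n$, and put $g(v_1)=g(v_n)=\infty$.
The finite gaps telescope to a sum less than $2u$.

\begin{lemma}\label{lem:gap}
Among the optimal solutions for $j$, let $S$ maximize $\sum_{x\in S}x^2$. Then
for every integer $m\ge1$, fewer than $2m$ coins of $S$ have gap at most $m$.
\end{lemma}

\begin{proof}
Suppose that $2m$ coins of $S$ have gap at most $m$. We plan one move for each of
them, keeping track of the total change $e$, which starts at $0$. If $e\le0$,
take the largest of these coins not yet moved and raise it to the next value in
$V$. If $e>0$, take the smallest one not yet moved and lower it to the preceding
value in $V$. Each move has length between $1$ and $m$, so $e$ stays in
$\{-m+1,\ldots,m\}$. Two of the $2m+1$ successive values of $e$ coincide. Carry
out only the moves between these two moments. The result is again an optimal
solution for $j$.

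We raised coins from the top and lowered coins from the bottom. So there is a
number $c$ such that the raised coins started at $c$ or above, and the lowered
coins started at $c$ or below. Every move takes a coin farther from $c$, and thus
$\sum(x-c)^2$ strictly increases. Since the number of coins and their sum are
unchanged, $\sum x^2$ strictly increases too, a contradiction.
\end{proof}

Let $j\ge1$ with $D[j]<\infty$, and let $v$ be a coin of largest gap in this
solution $S$. If $g(v)$ is finite, the lemma with $m=g(v)$ gives
$j/u\le|S|<2g(v)$. Whether or not $g(v)$ is finite, we conclude that
$j<2u\,g(v)$. Hence \eqref{eq:dp} holds with $W_j=\{v\in V: j<2u\,g(v)\}$, and
each value can be discarded at a time known in advance:

\medskip
\begin{algorithmic}[1]
\State $D[0]=0$; let $W$ be a list of all the values in $V$.
\For{$j=1,\ldots,t$}
  \State Delete from $W$ every $v$ with $2u\,g(v)\le j$.
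  \State $D[j]=1+\min\{D[j-v]: v\in W,\ v\le j\}$.
\EndFor
\end{algorithmic}
\medskip

The gaps are computed in $O(u)$ time by a scan. Each iteration takes time linear
in the current length of $W$. A value $v$ of finite gap takes part in at most
$2u\,g(v)$ iterations, and each of $v_1,v_n$ takes part in $t$. The total time is
\[
O\Bigl(u+t+u\sum_{1<i<n}g(v_i)\Bigr)=O(u^2+t).
\]

\begin{theorem}\label{thm:u}
There is a deterministic algorithm for all-targets change-making with running
time $O(u^2+t)$.
\end{theorem}

\section{Concluding Remarks}

Our exchanges use two features of change-making. First, all coins cost the same,
so rounding does not affect the objective. For this reason the argument does not
recover Chan and He's extension of the $O(u^2\log u+t)$ bound to unbounded
knapsack. Second, the value to which a coin is rounded is always in supply. This
fails in the 0-1 problem of Bhati et al.~\cite{BDDRW}, who find a largest subset
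for every sum in $\OO(n+t^{3/2})$ randomized time and ask for $\OO(n+t^{4/3})$.
It would be interesting to adapt rounding to their setting, or to find an equally
short proof of the near-linear bound in~\cite{DMZ}.

\end{document}
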